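\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem*{prb}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\op}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Minimal non-superreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, for $1<p<\infty$, every convex block homogeneous sequence in an ultrapower of the Pisier--Xu space $W_p$ is equivalent to the basis of $W_p$. Hence these spaces are minimal among non-superreflexive spaces with respect to crude finite representability, and no non-superreflexive space is finitely representable in two of them. In particular, superreflexivity cannot be characterized by excluding fewer than continuum many Banach spaces. Moreover, every non-superreflexive space locally contains either $\ell_1$ or a minimal space with the same growth as some $W_p$, and for each fixed $p$ these minimal spaces cannot be classified by real invariants.
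\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Banach space $Y$ is \emph{crudely finitely representable} in $X$, written $Y\prec X$, if for some $\lambda$ every finite dimensional subspace of $Y$ is $\lambda$-isomorphic to a subspace of $X$. It is \emph{finitely representable} in $X$ if every $\lambda>1$ will do. Two of the basic properties in the local theory of Banach spaces amount to the absence of one particular space. By the theorems of B. Maurey and G. Pisier \cite{MP}, $X$ has non-trivial type if and only if $\ell_1\not\prec X$, and it has finite cotype if and only if $c_0\not\prec X$. The subject of this paper is the corresponding question for a third basic property, superreflexivity. A space fails to be superreflexive when some non-reflexive space is finitely representable in it, and we ask which non-reflexive spaces are needed for this purpose.

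The first step was taken by A. Brunel and L. Sucheston \cite{BS}, who proved that spaces with an equal signs additive basis suffice. R. C. James \cite{J74,J78} showed that $\ell_1$ alone does not suffice, by constructing non-reflexive spaces of type 2. G. Pisier and Q. Xu \cite{PX} later obtained such examples by real interpolation. The structure of equal signs additive bases was studied by S. A. Argyros, P. Motakis, and B. Sar\i\ in \cite{AMS}. They proved that, up to renorming, these are exactly the \emph{convex block homogeneous} bases, those which are equivalent to all of their convex block sequences, and they raised the question of how diverse such bases can be.

Call a non-superreflexive space $X$ \emph{minimal} if $X\prec Y$ for every non-superreflexive $Y\prec X$. Call two spaces \emph{orthogonal} if every space that is crudely finitely representable in both is superreflexive. The space $\ell_1$ is minimal, because a subspace of $L_1$ either contains $\ell_1$ or is superreflexive \cite{R}. To the best of our knowledge, no minimal space of non-trivial type had been identified, and it had not been ruled out that finitely many spaces account for every failure of superreflexivity.

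For a finitely supported scalar sequence $F$, with $F(0)=0$, let $\nu_t(F)$ be the largest number of non-overlapping intervals over which the increment of $F$ exceeds $t$ in absolute value. For $1<p<\infty$ the expression
\begin{equation}\label{Wp}
|F|_p=\Big(\sum_{t\in 2^{\Z}}t^p\,\nu_t(F)\Big)^{1/p}
\end{equation}
is equivalent to a norm. We denote the completion by $W_p$. The vectors $1_{[1,i]}$, $i\in\N$, form a convex block homogeneous basis for it. This is the space $(v_1,c_0)_{1-1/p,\,p}$ of \cite{PX}, where $v_1$ consists of the null sequences of bounded variation. R. Liu and J. Shen \cite{LS} have recently used it, for $p$ near one, to solve an isometric problem about copies of $\ell_1^n$, and they show that it is isomorphic to an earlier space of J. Farahat. Our main result is the following.

\begin{thmA}\label{A}
Let $1<p<\infty$. Every convex block homogeneous sequence in a space $Y\prec W_p$ is equivalent to the basis of $W_p$. Consequently, $W_p$ is minimal, and $W_p$ and $W_q$ are orthogonal whenever $p\neq q$.
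\end{thmA}

The closest earlier result is \cite[Theorem 7.1]{AMS}. It implies that, in a space with a conditional convex block homogeneous basis, every non-trivial weak Cauchy sequence has convex blocks equivalent to that basis or to the summing basis of $c_0$. That theorem rests on sliding hump arguments and it has no local counterpart in general. For instance, it applies to James space $J$, in which every Banach space is finitely representable \cite{GJ}. The orthogonality in Theorem \ref{A} is also in contrast with the behavior of the spaces $\ell_p$, since $\ell_q\prec\ell_p$ for $p\le q\le 2$.

\begin{corA}\label{B}
Let $\mathcal T$ be a family of Banach spaces such that a space $X$ fails to be superreflexive if and only if some member of $\mathcal T$ is finitely representable in $X$. Then $\mathcal T$ has at least continuum many members. The same holds for crude finite representability.
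\end{corA}

This should be compared with the theorem of J. Bourgain \cite{B}, by which a single sequence of finite metric spaces detects superreflexivity.

The parameter $p$ is not an accident of the construction. Let $\bb_n=(1,0,1,0,\ldots,1,0)$ have $n$ ones, so that $|\bb_n|_p\approx n^{1/p}$. We call the completion of $c_{00}$ a \emph{James-type space} if its norm does not increase when terms of a sequence are deleted or repeated (see Definition \ref{jamesnorm}). We say that it has \emph{exponent $p$} if $\|\bb_n\|\approx n^{1/p}$. The next result is a version of Krivine's theorem \cite{K} that retains non-reflexivity. It is the easiest of our theorems.

\begin{thmA}\label{C}
Let $X$ be a non-superreflexive space. Then either $\ell_1$ or a minimal James-type space with some exponent $1<p<\infty$ is finitely representable in $X$. The norm of a James-type space with such an exponent satisfies
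\begin{equation}\label{sandwich}
\sup_{t\in2^\Z}t\,\nu_t(F)^{1/p}\lesssim\|F\|\lesssim\sum_{t\in2^\Z}t\,\nu_t(F)^{1/p}.
\end{equation}
\end{thmA}

Comparing \eqref{Wp} with \eqref{sandwich}, one may expect $\ell_1$ and the spaces $W_p$ to be all the minimal spaces. This is far from true.

\begin{thmA}\label{D}
Let $1<p<\infty$. There are minimal James-type spaces $Z_\sigma$, $\sigma\subset\N$, all with exponent $p$ and with norms depending continuously on $\sigma$, such that $Z_\varnothing=W_p$ and the following hold.
\begin{itemize}
\item[(i)] If $\sigma\triangle\sigma'$ is finite, then the norms of $Z_\sigma$ and $Z_{\sigma'}$ are equivalent.
\item[(ii)] If $\sigma\triangle\sigma'$ is infinite, then $Z_\sigma$ and $Z_{\sigma'}$ are orthogonal.
\end{itemize}
\end{thmA}

Equality modulo finite sets admits no complete real-valued Borel invariant. Therefore neither does mutual crude finite representability of minimal spaces, even when the exponent is fixed. Our last result shows that a renorming can attach any prescribed finite dimensional geometry to non-reflexivity.

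\begin{thmA}\label{E}
For every $1<p<\infty$ there is a constant $C_p$ with the following property. For every finite dimensional space $E$ there is a renorming $X$ of $W_p$ such that every non-superreflexive space finitely representable in $X$ contains a $C_p$-isomorphic copy of $E$.
\end{thmA}

The main tool is Theorem \ref{structure}. It says that a long sequence of functions with bounded supremum and bounded variation has convex blocks whose differences are close to sums of disjoint monotone copies of one model. The required length does not depend on the ratio between the variation and the supremum, and this allows us to treat all the scales in \eqref{Wp} at once. The statement is close in spirit to the description of spreadable random orders by S. Jacka and J. Warren \cite{JW}, which we do not use.

The paper is organized as follows. Section \ref{prelim} contains preliminaries and Section \ref{exponents} contains the proof of Theorem \ref{C}, which is independent of the rest. Section \ref{blocks} is devoted to the structure theorem. In Section \ref{domination} it is turned into an upper estimate, and in Section \ref{minimality} duality is used to prove Theorem \ref{A}, Corollary \ref{B}, and Theorem \ref{E}. Theorem \ref{D} is proved in Section \ref{diversity}.

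\section{Preliminaries}\label{prelim}

We describe equal signs additive bases in terms of partial sums and recall the variation norms. Spaces are real, except where complex interpolation is used. We regard $c_{00}$ as the space of finitely supported functions $F$ on $\{0,1,2,\ldots\}$ with $F(0)=0$, and $\R^n$ as the subspace of those supported in $\{1,\ldots,n\}$. We write $\Var(F)$ for the total variation and $\bb=\bb_1$.

\begin{dfn}\label{jamesnorm}
A \emph{sample} of $F$ is a vector $(F(s_1),\ldots,F(s_k),0,0,\ldots)$ with $0\le s_1\le\cdots\le s_k$. A \emph{James norm} is a norm on $c_{00}$ that does not increase under sampling. Its completion is a \emph{James-type space}, and the vectors $z_i=1_{[1,i]}$, $i\in\N$, are the \emph{basis} of this space.
\end{dfn}

Every James norm satisfies
\begin{equation}\label{trivial}
\|\bb\|\,\|F\|_\infty\le\|F\|\le\|\bb\|\Var(F).
\end{equation}
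For a sequence $x=(x_0,\ldots,x_n)$ in a vector space and $F\in\R^n$ we put
\[
x(F)=\sum_{j=1}^nF(j)(x_j-x_{j-1}).
\]
With $z_0=0$ we have $z(F)=F$.

\begin{rmk}\label{blockremark}
If $y$ is a convex block sequence of $x$, then $y$ is an average of subsequences of $x$. It follows that $y(F)=x(\tilde F)$, where $\tilde F$ is a convex combination of samples of $F$. Also, $F$ is a sample of $\tilde F$, taken at the first index of each block. Hence $\|\tilde F\|=\|F\|$ for every James norm, and the basis of a James-type space is isometrically equivalent to its convex block sequences.

Conversely, a convex block homogeneous sequence $(x_i)_{i\ge0}$ is equal signs additive after a renorming \cite[Theorem 3.6]{AMS}. It is then 1-spreading, and replacing two adjacent coefficients by their sum does not increase the norm \cite[Lemma 1]{BS}. Thus $F\mapsto\|x(F)\|$ is a James norm. Its basis corresponds to $(x_i-x_0)_{i\ge1}$, which is equivalent to $(x_i)_i$ because the summing functional is bounded \cite[Lemma 7.2]{AMS}.
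\end{rmk}

The theorem of Brunel and Sucheston now takes the following form (see \cite{BS} or \cite[Corollary 10.5]{AMS}).

\begin{prp}\label{BS}
A space is non-superreflexive if and only if some James-type space is finitely representable in it.
\end{prp}

\subsection*{Variation norms}
Let $1<q<\infty$. We put
\[
\|F\|_{V^q}=\sup\Big(\sum_l|F(t_l)-F(s_l)|^q\Big)^{1/q},
\]
where the supremum is over non-overlapping intervals $[s_l,t_l]$. An \emph{atom} is a vector $\sum_l\alpha_l1_{I_l}$, where the $I_l$ are disjoint finite intervals of $\N$ and $\sum_l|\alpha_l|^q\le1$. The norm $\|\cdot\|_{U^q}$ is the gauge of the convex hull of the atoms. Both are James norms, both are invariant under reversing the order of the terms, and testing on atoms gives $\|F\|_{V^q}\le2\|F\|_{U^q}$. If the vectors $F_l$ are supported on disjoint intervals, then for either norm
\begin{equation}\label{upperq}
\Big\|\sum_lF_l\Big\|^q\le2^{q-1}\sum_l\|F_l\|^q.
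\end{equation}
For $V^q$ this holds because an increment involves at most two of the $F_l$. For $U^q$, write each $F_l/\|F_l\|$ as the mean of a random atom supported on the same interval.

We shall use a standard stopping time approximation (compare \cite{PX,LS}). Given $t>0$, let $s_0=0$ and let $s_{k+1}$ be the first $s>s_k$ with $|F(s)-F(s_k)|>t$. Let $F_t$ be equal to $F(s_k)$ on $[s_k,s_{k+1})$ and to zero from the last $s_k$ on. Then $\|F-F_t\|_\infty\le2t$ and $F_t$ has at most $\nu_t(F)$ jumps. Also $F_t=F$ for small $t$ and $F_t=0$ for $t\ge\|F\|_\infty$. Therefore
\begin{equation}\label{dyadic}
F=\sum_{t\in2^\Z}(F_t-F_{2t}),\qquad\|F_t-F_{2t}\|_{U^q}\le12\,t\,\nu_t(F)^{1/q}.
\end{equation}
Since $\nu_t(F)\le\Var(F)/t$, summing over $t<\|F\|_\infty$ gives
\begin{equation}\label{supvar}
\|F\|_{U^q}^q\le C_q\|F\|_\infty^{q-1}\Var(F).
\end{equation}

\subsection*{Functions on the line}
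Let $\Phi$ be a convex functional on $c_{00}$ that does not increase under sampling, for example a James norm. For a function $f$ on $\R$ with bounded support, we define $\Phi(f)$ as the supremum of $\Phi(f(s_1),\ldots,f(s_k),0,\ldots)$ over $s_1\le\cdots\le s_k$. Inequalities such as \eqref{upperq} and \eqref{supvar} remain valid. We identify $F\in c_{00}$ with its piecewise linear interpolation, extended by zero to the negative axis. This does not change $\Phi(F)$, because the interpolation is $s\mapsto\int_0^1F(\lfloor s+\theta\rfloor)\,d\theta$.

\section{The exponent of a non-superreflexive space}\label{exponents}

In this section we prove Theorem \ref{C}. The lemma below uses an approximate eigenvector, an idea taken from H. Lemberg's proof of Krivine's theorem \cite{L}.

\begin{lem}\label{eigen}
For every James-type space $Z$ there is a James-type space with some exponent $1\le p\le\infty$ that is finitely representable in $Z$.
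\end{lem}

\begin{proof}
Let $y_0,y_1,y_2,\ldots$ be successive translates of $\bb_1,\bb_2,\bb_4,\ldots$. Deleting some of them from a linear combination is a sampling, so $(y_k)_k$ is suppression unconditional. Put $\rho=\limsup_k\|y_k\|^{1/k}\in[1,2]$. Given $0<\e<1$, choose $k_0\ge\e^{-2}$ with $\rho^{-k_0}\|y_{k_0}\|\ge e^{-\e k_0/2}$, and put $\gamma_k=e^{-\e|k-k_0|}\rho^{-k}$. The series $x=\sum_k\gamma_ky_k$ converges absolutely and $\|x\|\ge e^{-\e k_0/2}$. For fixed $m$, comparing coefficients gives
\[
\Big\|\sum_k\gamma_ky_{k+m}-\rho^mx\Big\|\le2\rho^m(e^{\e m}-1)\|x\|+C_me^{-\e k_0}=o(\|x\|)\quad\text{as }\e\to0.
\]

For $F\in\R^n$, let $T_\e F\in Z$ be obtained by writing, for $k=0,1,\ldots$ in turn, $2^k$ successive copies of $\gamma_k(F(1),\ldots,F(n),0)$. The $k$-th group has norm at most $\gamma_k\|y_k\|\Var(F)$, so $T_\e F$ is well defined. The quantity $\|T_\e F\|/\|x\|$ does not depend on $n$. It is a James norm that equals one on $\bb$, and its value on $\bb_{2^m}$ tends to $\rho^m$. By \eqref{trivial}, a sequence of these norms with $\e\to0$ converges uniformly on the unit ball of each $\R^n$. The limit is finitely representable in $Z$. As $\|\bb_n\|$ is non-decreasing in $n$, the limit has exponent $p$, where $\rho=2^{1/p}$.
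\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal J(X)$ be the set of James norms with $\|\bb\|=1$ that are finitely representable in $X$. It is compact in the topology of pointwise convergence, it is non-empty by Proposition \ref{BS}, and $Z\in\mathcal J(Z)\subset\mathcal J(X)$ for $Z\in\mathcal J(X)$. By Zorn's lemma there is $Z\in\mathcal J(X)$ such that $\mathcal J(Z')=\mathcal J(Z)$ for all $Z'\in\mathcal J(Z)$. By Lemma \ref{eigen} we may assume that $Z$ has an exponent $p$. A non-superreflexive space $Y\prec Z$ embeds into an ultrapower of $Z$, so after a renorming it is finitely representable in $Z$. For any $Z'\in\mathcal J(Y)$ we then have $Z\in\mathcal J(Z')\subset\mathcal J(Y)$. Thus $Z$ is minimal.

The vectors $u_l=1_{\{2l\}}$ form a suppression unconditional sequence in $Z$, and $\|\sum_{l\le n}\pm u_l\|\approx n^{1/p}$. If $p=1$ or $p=\infty$, then $Z$ has trivial type and $\ell_1$ is finitely representable in it.

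It remains to prove \eqref{sandwich}. If $F$ has increments $\alpha_l$ over non-overlapping intervals $[s_l,t_l]$, then $\sum_l\alpha_lu_l$ is the difference of the samples of $F$ at $s_1,t_1,s_2,t_2,\ldots$ and at $s_1,s_1,s_2,s_2,\ldots$. This gives the first inequality. A vector with at most $n$ jumps is a sample of $\sum_{l\le n}\alpha_lu_l$, where the $\alpha_l$ are its successive values. Applying this to $F_t-F_{2t}$ gives the second one.
\end{proof}

\section{Convex blocks of functions of bounded variation}\label{blocks}

This section contains the structure theorem on which the rest of the paper is based. Fix $n\ge2$. Let $I$ be a bounded interval and let $u:I\to[0,n+1]$ be a monotone function, increasing or decreasing, that takes each of the values $1,\ldots,n$. The associated \emph{copy operator} sends $F\in\R^n$ to the function equal to $F\circ u$ on $I$ and to zero elsewhere. A \emph{simple operator} is a finite sum $S=\sum_lc_lT_l$ of multiples of copy operators with disjoint intervals. The scalars $c_l$ are its \emph{heights}.

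We work with families of sequences indexed by a measure space $(\Omega,\mu)$. The coefficients of a convex block sequence of such a family are always understood to be independent of $\omega\in\Omega$. In this section $\Omega$ is countable and $\mu$ may be infinite.

\begin{thm}\label{structure}
For every $n\ge2$, $q>1$, and $\e>0$ there is $N$ with the following property. Let $x_1^\omega,\ldots,x_N^\omega\in c_{00}$, $\omega\in\Omega$, satisfy
\begin{equation}\label{hyp}
\|x_i^\omega\|_\infty\le1\quad\text{and}\quad\int\Var(x_i^\omega)\,d\mu\le1\quad\text{for all }i.
\end{equation}
Then there are a convex block sequence $y^\omega=(y_0^\omega,\ldots,y_n^\omega)$ and simple operators $S^\omega$ such that
\[
\int\sup_{F\in\R^n,\ \|F\|_\infty\le1}\|y^\omega(F)-S^\omega F\|_{U^q}^q\,d\mu\le\e.
\]
\end{thm}

The proof is given at the end of the section, after two lemmas. For $\xi=(\xi_0,\ldots,\xi_m)$ and $0\le j\le m$ put
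\[
d_j(\xi)=\sum_{a<b<j}(\xi_a-\xi_b)^2+\sum_{j<a<b}(\xi_a-\xi_b)^2.
\]
Thus $d_j(\xi)=0$ means that the coordinates before the $j$-th equal $\xi_0$ and those after it equal $\xi_m$. The \emph{defect} of a piecewise linear curve $w=(w_0,\ldots,w_m)$ is
\[
D(w)=\sum_{j=0}^m\int d_j(w(s))\,|w_j'(s)|\,ds.
\]

\begin{lem}\label{ramsey}
For every $m$ and $\de>0$ there is $N$ such that every family satisfying \eqref{hyp} has a convex block sequence $w^\omega=(w_0^\omega,\ldots,w_m^\omega)$ with $\int D(w^\omega)\,d\mu\le\de$.
\end{lem}

\begin{proof}
The numbers $h(a,b,i)=\iint x_ax_b\,|x_i'|\,ds\,d\mu$ lie in $[-1,1]$ and are symmetric in $a,b$. Fix $k\in\N$. If $N$ is large, Ramsey's theorem gives $(m+1)k$ indices on which $h(a,b,i)$ is within $1/k$ of one constant when $i<a<b$, and within $1/k$ of another constant when $a<b<i$. Split these indices into $m+1$ successive groups of size $k$, and let $w_j$ be the average over the $j$-th group.

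Suppose that $a\neq b$ lie on the same side of $j$ and that $i$ belongs to the $j$-th group. Expand the square in $\iint(w_a-w_b)^2|x_i'|\,ds\,d\mu$. The coefficients sum to zero, their absolute values sum to $4$, and the diagonal ones sum to $2/k$. Subtracting the relevant constant from $h$, we see that the integral is at most $8/k$. Since $|w_j'|$ is at most the average of the $|x_i'|$ over the $j$-th group, we get $\int D(w)\,d\mu\le8(m+1)^3/k$.
\end{proof}

A continuous curve $v$ in $[-1,1]^{m+1}$, defined on a compact interval, is called \emph{exact} if the closed sets $E_j=\{s:d_j(v(s))=0\}$ cover the interval and each $v_j$ is locally constant off $E_j$. Lengths of curves are measured in the $\ell_1$-norm.

\begin{lem}\label{compact}
For every $m$ and $0<\eta<\Lambda$ there is $\de>0$ with the following property. Let $w$ be a piecewise linear curve in $[-1,1]^{m+1}$, parametrized by arc length, with length $\lambda\in[\eta,2\Lambda]$ and $D(w)\le\de$. Then there is an exact curve $v$ on the same interval such that, for all $j$,
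\[
\|v_j-w_j\|_\infty\le\eta\quad\text{and}\quad\Var(v_j)\le\Var(w_j)+\frac{\lambda}{m+1}.
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $w^k$ with $D(w^k)\to0$. Rescale their domains to $[0,1]$. They are $2\Lambda$-Lipschitz, so we may assume that they converge uniformly to a curve $v$. Since $\int_0^1\min_jd_j(w^k)\,ds\le D(w^k)/\eta$, the sets $E_j$ associated with $v$ cover $[0,1]$. On a compact interval disjoint from $E_j$, the functions $d_j(w^k)$ are eventually bounded away from zero. Hence the variation of $w_j^k$ on that interval tends to zero and $v_j$ is constant there. So $v$ is exact. Finally, $\Var(v_j)\le\liminf_k\Var(w_j^k)$. Thus $v$ satisfies the conclusion for all large $k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We suppress $\omega$ from the notation. Fix $0<\e_1<1$. We shall find $y$, simple operators $S$ with heights $c_l$, and a function $e$ on $\Omega$ such that
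\[
|c_l|\le2,\qquad\int\sum_l|c_l|\,d\mu\le2,\qquad\int e\,d\mu\le(4n+2)\e_1,
\]
and such that for every $F\in\R^n$ with $\|F\|_\infty\le1$ we can write
\begin{equation}\label{GH}
y(F)-SF=G+H,\qquad\Var(G)\le e,\qquad\|H\|_\infty\le\e_1.
\end{equation}
This is enough. Indeed, $\|G\|_\infty\le2n+3$, and $\Var(H)$ is at most $2\sum_i\Var(y_i)+2n\sum_l|c_l|+e$, whose integral is bounded in terms of $n$. By \eqref{supvar}, the integral in the theorem is at most $C_{n,q}(\e_1+\e_1^{q-1})$.

Choose an integer $L\ge8/\e_1$ and put $M=(n+1)L$ and $\eta=\e_1/(4n+4)$. By Ramsey's theorem, choose $m$ so large that every $[0,2]$-valued function on pairs of even integers in $(0,m)$ oscillates by at most $\e_1/(M(M+1))$ on the pairs from some set of size $M+1$. Put $\Lambda=(m+1)/\e_1$ and take $\de$ from Lemma \ref{compact}. Lemma \ref{ramsey} provides $N$ and a convex block sequence $w=(w_0,\ldots,w_m)$ with $\int D(w)\,d\mu\le\e_1\de/(2\Lambda)$.

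\smallskip
\emph{Step 1: cutting the curves.} For each $\omega$, the curve $w$ starts and ends at zero. The integral of its length is at most $m+1$. If the length is less than $\eta$, we take $S=0$ and $G=0$, and \eqref{GH} holds for any convex block sequence $y$ of $w$. Otherwise we parametrize $w$ by arc length. This is harmless, since a simple operator and a decomposition \eqref{GH} can be pulled back to the original parameter. If the length exceeds $2\Lambda$, we cut the curve into arcs with lengths in $[\Lambda,2\Lambda]$. If not, it is a single arc. In defining functions below, a cut point is assigned to the arc on its right.

An arc is \emph{good} if its defect is at most $\de$, and \emph{bad} otherwise. Then
\begin{equation}\label{cuts}
\int(\text{number of cuts})\,d\mu\le\e_1,\qquad\int(\text{length of bad arcs})\,d\mu\le\e_1.
\end{equation}
On each good arc choose an exact curve $v$ by Lemma \ref{compact}. For every $j$,
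\begin{equation}\label{varv}
\int\sum_{\text{good arcs}}\Var(v_j)\,d\mu\le2.
\end{equation}

\smallskip
\emph{Step 2: active intervals.} Consider a good arc. Let $I$ be the closure of a component of the complement of $E_0\cup E_m$ in this arc. The function $v_m-v_0$ has a constant value $c_I$ on $I$. We call $I$ \emph{active} if $|c_I|>2\eta$. An active interval contains neither endpoint of the whole curve, because $w$ vanishes there. So each of its endpoints is a cut point or belongs to $E_0\cup E_m$.

At a point of $E_j\cap E_{j'}$ with $|j-j'|\ge2$, all coordinates of $v$ are equal. An active interval $I$ contains no such point. By connectedness we obtain the following.
\begin{itemize}
\item[$(*)$] If $j<j'<j''$, then between any point of $E_j\cap I$ and any point of $E_{j''}\cap I$ there is a point of $E_{j'}$.
\end{itemize}
For even $0<a<b<m$, let $\kappa_I(a,b)$ be the largest $k$ for which there are $s_0<\cdots<s_k$ in $I$ lying alternately in $E_a$ and $E_b$, starting with either set. It is zero if $I$ misses one of these sets. On $E_a$ we have $v_{a+1}=v_m$, and on $E_b$ we have $v_{a+1}=v_0$. Each alternation therefore contributes $|c_I|$ to the variation of $v_{a+1}$, and \eqref{varv} yields
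\[
\kappa(a,b):=\int\sum_{I\text{ active}}|c_I|\,\kappa_I(a,b)\,d\mu\le2.
\]
By the choice of $m$, there are even integers $0<r_0<\cdots<r_M<m$ such that
\begin{equation}\label{excess}
\sum_{k=1}^M\kappa(r_{k-1},r_k)-M\kappa(r_0,r_M)\le\frac{\e_1}{M+1}.
\end{equation}

\smallskip
\emph{Step 3: the convex blocks.} For $0\le i\le n$, let $y_i$ be the average of the $w_{r_k}$ with $iL\le k<(i+1)L$. Let $\|F\|_\infty\le1$ and put $f(k)=F(k/L)$. Then $f(0)=f(M)=f(M+1)=0$, the increments of $f$ are at most $2/L$, and summation by parts gives
\[
y(F)=\sum_{k=1}^Mf(k)(w_{r_k}-w_{r_{k-1}}).
\]
On a good arc, this differs by at most $2n\eta$ from the same expression with $v$ in place of $w$.

Put $r_{-1}=-1$ and $r_{M+1}=m+1$, and read $v_{-1}$ as $v_0$ and $v_{m+1}$ as $v_m$. Suppose that $s\in E_j$ and $r_{k-1}<j<r_{k+1}$, where $0\le k\le M$. Among the differences $v_{r_i}(s)-v_{r_{i-1}}(s)$, only those with $i=k$ and $i=k+1$ can be non-zero, and their sum is $v_m(s)-v_0(s)$. Hence
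\begin{equation}\label{pointwise}
\big|y(F)(s)-(v_m(s)-v_0(s))f(k)\big|\le2n\eta+4/L.
\end{equation}

\smallskip
\emph{Step 4: a walk on each active interval.} On an active interval $I$, the sets $E_{r_0},\ldots,E_{r_M}$ are compact and disjoint. For $s\in I$ put $k_I(s)=k$ if $E_{r_k}$ is the last of them visited up to time $s$. Before the first visit, use the first set visited. By $(*)$,
\[
r_{k_I(s)-1}<j<r_{k_I(s)+1}\quad\text{whenever }s\in E_j\cap I.
\]
If none of these sets is visited, $(*)$ shows that a constant function $k_I$ has this property, and we choose one. The function $k_I$ is a right-continuous step function with steps $\pm1$. It makes exactly $\kappa_I(r_{k-1},r_k)$ steps between $k-1$ and $k$. It equals $0$ or $M$ at every endpoint of $I$ that is not a cut point.

Define $\Psi=c_I\,f\circ k_I$ on each active interval, and $\Psi=0$ at the remaining points of the good arcs. Such a remaining point either lies in $E_0\cup E_m$, where \eqref{pointwise} applies with $k=0$ or $k=M$, or satisfies $|v_m-v_0|\le2\eta$. Therefore
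\begin{equation}\label{psi}
|y(F)-\Psi|\le(2n+2)\eta+4/L\le\e_1\quad\text{on the good arcs}.
\end{equation}

\smallskip
\emph{Step 5: most runs are monotone.} A \emph{run} is a maximal subinterval of an active interval $I$ on which $0<k_I<M$. We count the steps entering and leaving a run among its steps, so that each step belongs to exactly one run. A run is \emph{crossing} if it is entered from $0$ and left to $M$, or conversely. There are $\kappa_I(r_0,r_M)$ crossing runs in $I$, and each has at least $M$ steps. A crossing run with exactly $M$ steps is \emph{perfect}. On a perfect run, $k_I/L$ is monotone and takes the values $1,\ldots,n$. Hence the restriction of $\Psi$ to the perfect runs is $SF$, for a simple operator $S$ that does not depend on $F$. Its heights satisfy $|c_l|\le2$ and $\int\sum_l|c_l|\,d\mu\le\kappa(r_0,r_M)\le2$.

Define the excess of a crossing run to be its number of steps minus $M$, and the excess of any other run to be its number of steps. Give each run in $I$ the weight $|c_I|$. The left side of \eqref{excess} is the integral of the total weighted excess. The number of steps of a run that is not perfect is at most $M+1$ times its excess. So the total weighted number $e_0$ of steps in such runs satisfies $\int e_0\,d\mu\le\e_1$.

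Let $G$ be equal to $\Psi$ on the runs that are not perfect, to $y(F)$ on the bad arcs, and to zero elsewhere. Then
\[
\Var(G)\le e:=e_0+(\text{length of bad arcs})+4n\,(\text{number of cuts}).
\]
By \eqref{cuts} we have $\int e\,d\mu\le(4n+2)\e_1$. By \eqref{psi}, the function $H=y(F)-SF-G$ satisfies $\|H\|_\infty\le\e_1$. This proves \eqref{GH}.
\end{proof}

\section{Dominating norms}\label{domination}

We now show that a long bounded sequence in $W_p$ has convex blocks that are dominated by the basis. We do so for a family of equivalent norms, with a constant that is uniform over the family. The uniformity is needed for Theorems \ref{D} and \ref{E}. For a sequence $y=(y_0,\ldots,y_n)$ in a James-type space $Z$, put
\[
\op{y}_Z=\sup\{\|y(F)\|_Z:F\in\R^n,\ \|F\|_Z\le1\}.
\]
By Remark \ref{blockremark}, this does not increase when $y$ is replaced by a convex block sequence.

\begin{dfn}
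A James-type space $Z$ is \emph{$K$-dominating} if for every $n$ there is $N$ with the following property. For every $d$, every probability space $(\Omega,\mathbb P)$, and all measurable maps $x_1,\ldots,x_N$ from $\Omega$ to the unit ball of $(\R^d,\|\cdot\|_Z)$, there is a convex block sequence $y=(y_0,\ldots,y_n)$ with $\int\op{y^\omega}_Z\,d\mathbb P\le K$.
\end{dfn}

Fix $1<p<\infty$, let $p'$ be the conjugate exponent, and put $\de_0=\frac12\min\{1/p,1/p'\}$. For $0<\de\le\de_0$ define $p_0<p<p_1$ by $1/p_0=1/p+\de$ and $1/p_1=1/p-\de$. Let $(\|\cdot\|_0,\|\cdot\|_1)$ be either the pair $(V^{p_0},V^{p_1})$ or the pair $(U^{p_0},U^{p_1})$, and put
\begin{align*}
\Phi(F)&=\inf\big\{\|G\|_0^{p_0}+\|H\|_1^{p_1}:F=G+H\big\},\\
\|F\|^p&=(p_1-p_0)\int_0^\infty\Phi(F/t)\,t^{p-1}\,dt.
\end{align*}
The last expression is convex and $p$-homogeneous, so it defines a James norm. We denote the two resulting spaces by $V_{p,\de}$ and $U_{p,\de}$. From now on, the constants implicit in $\lesssim$ and $\approx$ depend only on $p$.

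\begin{thm}\label{dominating}
The norms of $V_{p,\de}$ and $U_{p,\de}$ are equivalent to $|\cdot|_p$. Both spaces are $K$-dominating, with a constant $K$ that depends only on $p$.
\end{thm}

The functional $\Phi$ is convex, even, and invariant under reversal, and it does not increase under sampling. It satisfies $\Phi(cF)\le\max\{|c|^{p_0},|c|^{p_1}\}\Phi(F)$, and hence $\Phi(F+G)\lesssim\Phi(F)+\Phi(G)$. Put
\[
\varphi(c)=\min\{|c|^{p_0},|c|^{p_1}\},\qquad\gamma=\min\{p-p_0,\,p_1-p\}.
\]
The number $\eta=(p-p_0)/(p_1-p_0)=p/(2p_1)$ lies in $[1/4,1/2]$, and so
\begin{equation}\label{phiint}
(p_1-p_0)\int_0^\infty\varphi(1/t)\,t^{p-1}\,dt=\frac1\eta+\frac1{1-\eta}\in[4,6].
\end{equation}

\begin{lem}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] If the $F_l$ are supported on disjoint intervals, then $\Phi(\sum_lF_l)\lesssim\sum_l\Phi(F_l)$.
\item[(ii)] If the intervals $[s_l,t_l]$ do not overlap, then $\sum_l\varphi(F(t_l)-F(s_l))\lesssim\Phi(F)$.
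\item[(iii)] $\|F\|_{V^p}\lesssim\|F\|\lesssim(\|F\|_0\|F\|_1)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction to an interval is a sampling. Hence each $F_l$ can be decomposed within its own interval, and (i) follows from \eqref{upperq}. Assertion (ii) follows from $\varphi(\alpha+\beta)\lesssim|\alpha|^{p_0}+|\beta|^{p_1}$ and $\|\cdot\|_{V^q}\le2\|\cdot\|_{U^q}$. Applying (ii) to $F/t$ and integrating gives the first inequality in (iii), by \eqref{phiint}. The second is obtained by integrating $\Phi(F/t)\le\min\{\|F/t\|_0^{p_0},\|F/t\|_1^{p_1}\}$.
\end{proof}

The next lemma isolates the part of a vector that matters at a given scale.

\begin{lem}\label{truncation}
For $\tau,R\in2^\Z$ with $R\ge1$, put $F^{\tau,R}=(F_{\tau/R}-F_{R\tau})/\tau$. Then $\|F^{\tau,R}\|_\infty\le4R$ and
\begin{align*}
\sum_{\tau\in2^\Z}\tau^p\Var(F^{\tau,R})&\le16R^{p+1}|F|_p^p,\\
\sum_{\tau\in2^\Z}\tau^p\,\Phi(F/\tau-F^{\tau,R})&\le C_{p,\de}\,R^{-\gamma}|F|_p^p.
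\end{align*}
\end{lem}

\begin{proof}
The bound on the supremum follows from $\|F-F_t\|_\infty\le2t$. The first inequality follows because $F^{\tau,R}$ has at most $2\nu_{\tau/R}(F)$ jumps. For the second, write
\[
F/\tau-F^{\tau,R}=F_{R\tau}/\tau+(F-F_{\tau/R})/\tau
\]
and put $\beta_t=t^p\nu_t(F)$. By \eqref{dyadic},
\begin{align*}
\tau^{p/p_0}\|F_{R\tau}/\tau\|_0&\le24\sum_{t\ge R\tau}(\tau/t)^{p/p_0-1}\beta_t^{1/p_0},\\
\tau^{p/p_1}\|(F-F_{\tau/R})/\tau\|_1&\le24\sum_{t<\tau/R}(t/\tau)^{1-p/p_1}\beta_t^{1/p_1},
\end{align*}
where $t\in2^\Z$. The right sides are convolutions with tails of geometric sequences. Young's inequality in $\ell_{p_0}$ and in $\ell_{p_1}$ completes the proof.
\end{proof}

For $A\in2^\N$ and $k\in\Z$, put $J_k=[A^k,A^{k+1}]$ and $J_k^*=[A^{k-2},A^{k+3}]$.

\begin{lem}\label{band}
Given $p$, $\de$, and $n$, there is $A$ such that for all $k\in\Z$, $c\in\R$, and $F\in\R^n$ with $\|F\|\le1$,
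\[
\int_{J_k}\Phi(cF/t)\,t^{p-1}\,dt\le\int_{J_k^*}\varphi(c/t)\,t^{p-1}\,dt.
\]
\end{lem}

\begin{proof}
Suppose that $A^{k-1}\le|c|\le A^{k+2}$. The left side is at most $|c|^p/(p_1-p_0)$. The interval $J_k^*$ contains $[|c|/A,|c|A]$, so for large $A$ the inequality follows from \eqref{phiint}.

In the remaining cases we use $\Phi(cF/t)\le C_{n,p}\,\varphi(c/t)$, which holds because $\|F\|_\infty\lesssim1$. If $|c|<A^{k-1}$, then $\varphi(c/t)=|c/t|^{p_1}$ on $J_{k-1}\cup J_k$. Hence the integral of $\varphi(c/t)t^{p-1}$ over $J_k$ is at most $A^{-\gamma}$ times its integral over $J_{k-1}$. If $|c|>A^{k+2}$, the same holds with $p_0$ and $J_{k+1}$. It suffices to have $A^\gamma\ge C_{n,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominating}]
The quantity $\|F\|^p$ is equivalent to $\sum_{\tau\in2^\Z}\tau^p\Phi(F/\tau)$. This sum dominates $|F|_p^p$ by Lemma \ref{basic} (ii), and it is dominated by $|F|_p^p$ by Lemma \ref{truncation} with $R=1$. This proves the first assertion, with constants depending on $\de$.

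Fix $n\ge2$ and take $A$ from Lemma \ref{band}. Let $x_1^\omega,\ldots,x_N^\omega$ be in the unit ball. By approximation we may assume that $\Omega$ is finite. We claim that, if $N$ is large in terms of $p,\de,n$, there are a convex block sequence $y=(y_0,\ldots,y_n)$ and simple operators $S_k^\omega$, $k\in\Z$, such that
\[
e(\omega):=\sup_{\|F\|_\infty\le1}\sum_{k\in\Z}\int_{J_k^*}\Phi\Big(\frac{y^\omega(F)-S_k^\omega F}{t}\Big)t^{p-1}\,dt
\]
satisfies $\int e\,d\mathbb P\le1$.

To see this, note that the $k$-th integral is at most a constant depending on $A$ and $p$ times $A^{kp}\Phi(A^{-k}(y(F)-S_kF))$. Put $x_i^{\omega,k}=(x_i^\omega)^{A^k,R}$. For any choice of $y$, let $y^{\omega,k}$ be the corresponding convex block sequence of $(x_i^{\omega,k})_i$. By Lemma \ref{truncation} and the convexity of $\Phi$,
\[
\sup_{\|F\|_\infty\le1}\sum_kA^{kp}\,\Phi\big(A^{-k}y^\omega(F)-y^{\omega,k}(F)\big)\le C_{p,\de,n}R^{-\gamma}.
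\]
Fix $R$ so that this is as small as needed. Give $\Omega\times\Z$ the weights $\mathbb P(\omega)A^{kp}$. By Lemma \ref{truncation}, the family $x_i^{\omega,k}$ satisfies \eqref{hyp} once the vectors and the weights are divided by constants depending only on $p,\de,R$. Apply Theorem \ref{structure} with $q=p_0$ and a sufficiently small $\e$, and recall that $\Phi\le2^{p_0}\|\cdot\|_{U^{p_0}}^{p_0}$. After rescaling the simple operators, we obtain the claim.

Fix $\omega$ and let $(c_{k,l})_l$ be the heights of $S_k$. Let $F\in\R^n$ with $\|F\|\le1$, so that $\|F\|_\infty\lesssim1$. Since $\bb(1)=1$ and $\bb(2)=0$, the function $S_k\bb$ has an increment of size $|c_{k,l}|$ inside its $l$-th interval. Write $\Delta=p_1-p_0$. Using in turn Lemma \ref{basic} (i), Lemma \ref{band}, and Lemma \ref{basic} (ii), we obtain
\begin{align*}
\|y(F)\|^p&\lesssim e+\Delta\sum_k\int_{J_k}\Phi(S_kF/t)\,t^{p-1}\,dt\\
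&\lesssim e+\Delta\sum_k\sum_l\int_{J_k}\Phi(c_{k,l}F/t)\,t^{p-1}\,dt\\
&\le e+\Delta\sum_k\int_{J_k^*}\sum_l\varphi(c_{k,l}/t)\,t^{p-1}\,dt\\
&\lesssim e+\Delta\sum_k\int_{J_k^*}\Phi(S_k\bb/t)\,t^{p-1}\,dt\\
&\lesssim e+\|y(\bb)\|^p.
\end{align*}
In the last step we used the definition of $e$ once more, and the fact that almost every $t$ lies in five of the intervals $J_k^*$. As $\|y(\bb)\|=\|y_1-y_0\|\le2$, we get $\op{y^\omega}^p\lesssim1+e(\omega)$. Integrating completes the proof.
\end{proof}

\section{Minimality of the spaces $W_p$}\label{minimality}

In this section we apply the upper estimate both to vectors and to functionals, and obtain a matching lower estimate. For $F,G\in\R^d$ put
\[
\langle F,G\rangle=\sum_{j=1}^dG(j)\big(F(j)-F(j-1)\big).
\]
Two James-type spaces $Z,Z'$ form a \emph{$C$-dual pair} if, for every $d$, the norm of $Z'$ on $\R^d$ is within a factor $C$ of the norm dual to that of $Z$ under this pairing. A James-type space $Z$ is \emph{rigid} if every convex block homogeneous sequence in every space $Y\prec Z$ is equivalent to the basis of $Z$.

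\begin{rmk}\label{rigidremark}
By Proposition \ref{BS}, a rigid space is minimal. For the same reason, two rigid spaces are orthogonal unless their bases are equivalent.
\end{rmk}

\begin{prp}\label{rigid}
Let $Z,Z'$ be a $C$-dual pair of $K$-dominating spaces. Let $Y$ be a James-type space with $\|\bb\|_Y=1$, every finite dimensional subspace of which embeds into $Z$ with distortion less than $\lambda$. Then
\[
(C^3K\lambda)^{-1}\|F\|_Z\le\|F\|_Y\le K\lambda\|F\|_Z\quad\text{for all }F\in c_{00}.
\]
In particular, $Z$ is rigid.
\end{prp}

\begin{proof}
Fix $n$. Let $N'$ correspond to $n$ in the domination property of $Z'$, and let $N$ correspond to $N'$ in that of $Z$. Choose $d$ and $T:\R^N\to\R^d$ with $\lambda^{-1}\|F\|_Y\le\|TF\|_Z\le\|F\|_Y$, and put $x_i=Tz_i$. By \eqref{trivial}, the functionals $TF\mapsto F(j)$ have norm at most $\lambda$. By the Hahn--Banach theorem there are $g_j\in\R^d$ with
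\[
\|g_j\|_{Z'}\le C\lambda\quad\text{and}\quad\langle x_i,g_j\rangle=1_{\{j\le i\}}.
\]

Choose a convex block sequence $y=(y_0,\ldots,y_{N'})$ of $(x_i)_i$ with $\op{y}_Z\le K$. Let $h_r$ be the vector $g_j$ whose index is the first one in the block of $y_r$. Then $\langle y_i,h_r\rangle=1_{\{r\le i\}}$. Next choose a convex block sequence $h'=(h'_0,\ldots,h'_n)$ of $(h_r)_r$ with $\op{h'}_{Z'}\le CK\lambda$. Let $y'_i$ be the vector $y_r$ whose index is the last one in the block of $h'_i$. Then $\op{y'}_Z\le K$ and $\langle y'_i,h'_r\rangle=1_{\{r\le i\}}$. Summation by parts gives
\[
\langle y'(F),h'(G)\rangle=\langle F,G\rangle\quad\text{for all }F,G\in\R^n.
\]
It follows that $(C^3K\lambda)^{-1}\|F\|_Z\le\|y'(F)\|_Z\le K\|F\|_Z$. By Remark \ref{blockremark}, $y'(F)=T\tilde F$ with $\|\tilde F\|_Y=\|F\|_Y$, and the inequalities follow. Rigidity follows from the second part of the same remark.
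\end{proof}

\begin{lem}\label{duality}
The spaces $V_{p,\de}$ and $U_{p',\de}$ form a $C$-dual pair, with $C$ depending only on $p$.
\end{lem}

\begin{proof}
We have $\langle F,\sum_l\alpha_l1_{(s_l,t_l]}\rangle=\sum_l\alpha_l(F(t_l)-F(s_l))$. So the supremum over $U^{q'}$-atoms in $\R^d$ is the $q$-variation of $F$ on $\{0,\ldots,d\}$, which is within a factor two of $\|F\|_{V^q}$. Thus $V^q,U^{q'}$ form a $2$-dual pair.

The substitution $s=t^{p_0-p_1}$ gives
\[
\|F\|^p=\int_0^\infty s^{-\eta}\inf_{F=G+H}\big\{\|G\|_0^{p_0}+s\|H\|_1^{p_1}\big\}\,\frac{ds}s.
\]
By the power theorem \cite[Theorem 3.11.6]{BL}, this is equivalent to the $p$-th power of the real interpolation norm with parameters $(1/2,p)$. The constants are independent of $\de$. Indeed, if sums are replaced by maxima in both infima, the two quantities differ exactly by the factor $(p_0+p_1)/2$. The duality theorem \cite[Theorem 3.7.1]{BL} states that $(A_0,A_1)_{1/2,p}^*=(A_0^*,A_1^*)_{1/2,p'}$, with constants independent of the couple. The exponents conjugate to $p_1$ and $p_0$ are precisely those associated with $p'$ and $\de$, so the result follows.
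\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{B}]
By Theorem \ref{dominating}, Lemma \ref{duality}, and Proposition \ref{rigid}, the space $W_p=V_{p,\de_0}$ is rigid. Since $|\bb_n|_p\approx n^{1/p}$, different values of $p$ give inequivalent bases. Theorem \ref{A} now follows from Remark \ref{rigidremark}.

Each member of a family $\mathcal T$ as in Corollary \ref{B} is finitely representable in itself, so it is not superreflexive. Hence it is crudely finitely representable in at most one of the spaces $W_p$. As every $W_p$ requires some member of $\mathcal T$, the corollary follows.
\end{proof}

For the remaining two theorems we use lacunary sums of sawtooth functions. That James space contains the spaces $\ell_\infty^m$ uniformly is a theorem of D. P. Giesy and James \cite{GJ}.

\begin{lem}\label{lacunary}
For every $m$ there is a linear map $a\mapsto F_a$ from $\R^m$ into $c_{00}$ such that $\|F_a\|_{V^p}\approx\|a\|_\infty$ and $|F_{(1,\ldots,1)}|_p^p\gtrsim m$.
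\end{lem}

\begin{proof}
Choose an even integer $B$, depending only on $p$, with $B^{1/p}\ge2$ and $B^{1/p'}\ge3$. Let $F_a$ list the values of
\[
f_a(s)=\sum_{k=1}^ma_kB^{-k/p}\dist(B^ks,\Z)
\]
on the grid of mesh $B^{-m}/2$ in $[0,1]$. Let $\|a\|_\infty=1$. Then
\[
|f_a(s)-f_a(s')|\le\sum_kB^{-k/p}\min\{1,B^k|s-s'|\}\lesssim|s-s'|^{1/p},
\]
so $\|F_a\|_{V^p}\lesssim1$. Suppose that $|a_k|=1$, and consider any of the $2B^k$ intervals of the grid of mesh $B^{-k}/2$. The later summands vanish at its endpoints. The $k$-th summand has an increment of size $B^{-k/p}/2$, and the earlier ones contribute at most half of this. Hence $\nu_t(F_a)\ge2B^k$ for $t<B^{-k/p}/4$. Both lower estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
The space $E$ is $2$-isomorphic to a subspace of some $\ell_\infty^m$. The vectors $F_a$, $a\in\R^m$, lie in some $\R^d$. If $\de$ is small, the norms $V^{p_0}$ and $V^{p_1}$ are at most twice the norm $V^p$ on $\R^d$. By Lemma \ref{basic} (iii) and Lemma \ref{lacunary}, $E$ then embeds into $X=V_{p,\de}$ with a constant depending only on $p$. Let $X_1$ be non-superreflexive and finitely representable in $X$. Some James-type space $Y$ is finitely representable in $X_1$. By Proposition \ref{rigid} with $\lambda=2$, the space $Y$ is isomorphic to $X$ with a constant depending only on $p$. The conclusion follows.
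\end{proof}

\section{The diversity of minimal spaces}\label{diversity}

The spaces $V_{p,\de}$ are all isomorphic to $W_p$, but not uniformly so. In this final section we take geometric means of infinitely many of these norms. This preserves rigidity and produces the spaces of Theorem \ref{D}.

Let $\theta_j>0$, $j\ge0$, have sum one. Partition the unit circle into sets $\Gamma_j$ of normalized measure $\theta_j$, each invariant under complex conjugation. Let $Z_j$ be James-type spaces for which the numbers $\|\bb\|_{Z_j}$ are bounded above and away from zero. For $\zeta\in\Gamma_j$ and $F,G\in\R^d$ put
\[
\|F+iG\|_\zeta=\sup_\alpha\|F\cos\alpha+G\sin\alpha\|_{Z_j}.
\]
For fixed $d$ these norms on $\mathbb C^d$ are uniformly equivalent, by \eqref{trivial}. Define
\[
\|F\|_Z=\inf_f\,\operatorname*{ess\,sup}_{|\zeta|=1}\|f(\zeta)\|_\zeta,
\]
where $f$ ranges over bounded analytic functions from the unit disc to $\mathbb C^d$ with $f(0)=F$. We use two facts from the theory of complex interpolation of families \cite{CCRSW}. First, every bounded analytic $f$ satisfies
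\begin{equation}\label{logmean}
\|f(0)\|_Z\le\exp\int\log\|f(\zeta)\|_\zeta\,d\zeta\le\int\|f(\zeta)\|_\zeta\,d\zeta,
\end{equation}
where $d\zeta$ is the normalized measure. Second, the dual norm is obtained by applying the same construction to the dual norms.

Samplings are contractions for all the boundary norms. Hence $\|F\|_Z$ does not depend on $d$, and its restriction to real vectors is a James norm. We call the resulting space the \emph{mean} of the $Z_j$. By the symmetry of the sets $\Gamma_j$, taking real parts is a contraction for $\|\cdot\|_Z$. Therefore, if all $Z_j,Z_j'$ are $C$-dual pairs, their means form a dual pair whose constant depends only on $C$.

\begin{lem}\label{mean}
If every $Z_j$ is $K$-dominating, then their mean $Z$ is $K'$-dominating, where $K'$ depends only on $K$.
\end{lem}

\begin{proof}
Fix $n$ and put $\beta=\inf_j\|\bb\|_{Z_j}$. Choose $J$ with $\sum_{j>J}\theta_j\le\beta/n$. We may assume that $\Omega$ is finite. Extend each vector $x_i^\omega$ in the unit ball of $Z$ to an analytic function with boundary norms at most $2$. For each $j$, the real and imaginary parts of $x_i^\omega(\zeta)/2$ form a family in the unit ball of $Z_j$, indexed by the probability space $\Omega\times\Gamma_j\times\{\mathrm{Re},\mathrm{Im}\}$.

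If $N$ is large, we can apply the domination property of $Z_0,\ldots,Z_J$ in succession, each time to the blocks already chosen, and end with $y=(y_0,\ldots,y_n)$. The earlier estimates survive the later blockings. For $j>J$ we use the bound $\op{y}_{Z_j}\le2n\max_i\|y_i\|_{Z_j}/\beta$, which follows from \eqref{trivial}. For $\zeta\in\Gamma_j$ put
\[
\rho(\omega,\zeta)=\op{\mathrm{Re}\,y^\omega(\zeta)}_{Z_j}+\op{\mathrm{Im}\,y^\omega(\zeta)}_{Z_j}.
\]
Then $\iint\rho\,d\zeta\,d\mathbb P\le4K+8$.

Given $F\in\R^n$ with $\|F\|_Z\le1$, choose an analytic $f$ with values in $\mathbb C^n$, boundary norms at most $2$, and $f(0)=F$. The function $z\mapsto y^\omega(z)(f(z))$ is bounded and analytic, and its value at zero is $y^\omega(F)$. Its boundary norms are at most $4\rho(\omega,\zeta)$. By \eqref{logmean}, $\op{y^\omega}_Z\le4\int\rho(\omega,\zeta)\,d\zeta$. Integrating over $\omega$ completes the proof.
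\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We choose $\theta_j$ and $\de_j$ for $j\ge1$ by induction, starting with $\theta_1=1/4$. For $j\ge0$, write $X_j=V_{p,\de_j}$ and $X_j'=U_{p',\de_j}$. Suppose that $\theta_1,\ldots,\theta_j$ and $\de_1,\ldots,\de_{j-1}$ have been chosen. By Theorem \ref{dominating} there is $C_j\ge1$ such that
\[
\|\cdot\|_{X_i}\le C_j\|\cdot\|_{X_0}\quad\text{and}\quad\|\cdot\|_{X_i'}\le C_j\|\cdot\|_{X_0'}\quad\text{for }i<j.
\]
By Lemma \ref{lacunary}, there are unit vectors of $X_0$ in $c_{00}$ with arbitrarily small $V^p$-norm. By Lemma \ref{basic} (iii), $\limsup_{\de\to0}\|F\|_{V_{p,\de}}\lesssim\|F\|_{V^p}$. We can therefore choose $F^{(j)}\in c_{00}$, and then $\de_j$, such that
\[
\|F^{(j)}\|_{X_0}=1\quad\text{and}\quad\|F^{(j)}\|_{X_j}^{\theta_j}\le\frac1{jC_j^2}.
\]
By Lemma \ref{duality} there is $G^{(j)}$ with $\|G^{(j)}\|_{X_0'}=1$ and $\langle F^{(j)},G^{(j)}\rangle\gtrsim1$. By Lemma \ref{basic} (iii) there is $D_j\ge1$ that bounds the norm of $F^{(j)}$ in every $V_{p,\de}$ and the norm of $G^{(j)}$ in every $U_{p',\de}$. Choose $0<\theta_{j+1}\le\theta_j/2$ with $D_j^{2\theta_{j+1}}\le2$. This completes the induction. Put $\theta_0=1-\sum_{j\ge1}\theta_j$.

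For $\sigma\subset\N$, let $Z_\sigma$ be the mean obtained by placing $X_j$ on $\Gamma_j$ for $j\in\sigma$ and $X_0$ on the rest of the circle. Define $Z_\sigma'$ in the same way from the spaces $X_j'$. The constants in Theorem \ref{dominating} and Lemma \ref{duality} do not depend on $\de$. So, by Lemma \ref{mean}, the spaces $Z_\sigma,Z_\sigma'$ form a dual pair of dominating spaces. By Proposition \ref{rigid}, $Z_\sigma$ is rigid and hence minimal.

All the boundary norms dominate the norm $V^p$ uniformly, and so the norm of $Z_\sigma$ dominates it too. Together with \eqref{logmean} and Lemma \ref{basic} (iii), this shows that $Z_\sigma$ has exponent $p$. Clearly $Z_\varnothing=X_0=W_p$. By \eqref{trivial} and \eqref{logmean}, changing $\sigma$ beyond $J$ changes the norm on $\R^d$ by a factor that tends to one as $J\to\infty$. Thus $\|F\|_{Z_\sigma}$ is a continuous function of $\sigma$ for each $F\in c_{00}$.

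If $\sigma\triangle\sigma'$ is finite, the two families of boundary norms are uniformly equivalent, which proves (i). To prove (ii), apply \eqref{logmean} to constant functions and use $\sum_{i>j}\theta_i\le2\theta_{j+1}$. If $j\in\sigma$, then
\[
\|F^{(j)}\|_{Z_\sigma}\le C_j\cdot\frac1{jC_j^2}\cdot2=\frac2{jC_j}.
\]
If $j\notin\sigma$, then $\|G^{(j)}\|_{Z_\sigma'}\le2C_j$, and hence $\|F^{(j)}\|_{Z_\sigma}\gtrsim1/C_j$. So for $j\in\sigma\triangle\sigma'$, the norms of $F^{(j)}$ in $Z_\sigma$ and in $Z_{\sigma'}$ differ by a factor $\gtrsim j$. If there are infinitely many such $j$, the two bases are not equivalent, and the spaces are orthogonal by Remark \ref{rigidremark}.
\end{proof}

\begin{rmk}
By rigidity, none of the spaces $Z_\sigma$ contains the spaces $\ell_1^n$ uniformly, so they all have non-trivial type. If $\sigma$ is infinite, then no $W_q$ is crudely finitely representable in $Z_\sigma$ either. Thus the minimal space in Theorem \ref{C} cannot always be taken to be one of the spaces $W_p$.
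\end{rmk}

All the minimal spaces that we have identified are rigid, whereas the compactness argument of Section \ref{exponents} gives only minimality. We do not know the answer to the following.

\begin{prb}
Is some rigid space finitely representable in every non-superreflexive Banach space?
\end{prb}

\end{document}
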